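\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[linktocpage,hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Completeness of Three-Coloring States]{Completeness Theorems for the Three-Coloring States of the Kagome XXZ0 Antiferromagnet}
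\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At anisotropy $J_z/J=-1/2$, the spin-$1/2$ XXZ antiferromagnet on a lattice of corner-sharing triangles has an exact ground state for every three-coloring of the lattice. These states were found by Changlani--Kochkov--Kumar--Clark--Fradkin, who left open to what extent they account for all ground states.

We prove that on large kagome lattices, open or periodic, they form a basis of the ground space at every magnetization below $2/3$ of saturation. The degeneracy there is exactly one third of the number of colorings. The main ingredients are an identification of the dual of the ground space with the sections of a line bundle on the curve of product ground states, and regularity bounds for this curve. We also show by examples that completeness does not hold for all open lattices.
\end{abstract}

\maketitle

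\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exact results on frustrated quantum magnets are usually obtained by writing the Hamiltonian as a sum of local projectors and exhibiting states that every projector annihilates. This bounds the ground state degeneracy from below. An upper bound is harder to come by, since the projectors do not commute and entangled solutions of the local constraints need not be combinations of the visible ones.

A prominent example is the spin-$1/2$ Hamiltonian
\begin{align} \label{hamiltonian}
H=\sum_{\langle a,b\rangle}\Big(S^x_aS^x_b+S^y_aS^y_b-\tfrac12\,S^z_aS^z_b\Big)
\end{align}
on the kagome lattice, known as the XXZ0 model. Changlani--Kochkov--Kumar--Clark--Fradkin \cite{CKKCF} discovered that every three-coloring of the lattice gives a ground state in every sector of the total spin $S^z$. The corresponding states on the triangular lattice go back to Momoi--Suzuki \cite{MS}. The model was proposed in \cite{CKKCF} as the common origin of the competing phases of the kagome antiferromagnet. Its coloring states have since been related to localized magnons \cite{CPCC}, used to construct quantum scars \cite{LMPC} and extended to XYZ couplings \cite{PB}.

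Whether the coloring states span the ground space, and how many of them are linearly independent, was studied in \cite{CKKCF} by exact diagonalization of small clusters. On the torus with $27$ sites there are $40$ colorings up to cyclic permutation of the colors. There are also $40$ ground states at half filling, but $60$ in the sector with three reversed spins. No additional states were found on open clusters, which led the authors of \cite{CKKCF} to raise the possibility that colorings describe all ground states of open lattices. To our knowledge, no completeness statement has been proved for two-dimensional lattices of arbitrary size.

\medskip

In this paper, we determine the ground space in a macroscopic range of sectors around $S^z=0$. For the kagome lattice, our result reads as follows.

\begin{thm*}
Let $P$ be the open or periodic $L\times L$ kagome lattice with $L\geq 6$ (cf. Subsection~\ref{kagome subsection}). Write $N$ for its number of sites and $T(P)$ for its number of three-colorings. Suppose that
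\begin{align*}
\tfrac12L(L+9)\ \leq\ j\ \leq\ N-\tfrac12L(L+9).
\end{align*}

Then the three-coloring states, one for each coloring up to cyclic permutation of the colors, form a basis of the ground space $W_j(P)$ of \eqref{hamiltonian} in the sector with $j$ reversed spins. In particular,
\begin{align*}
\dim W_j(P)=\tfrac13\,T(P).
\end{align*}
\end{thm*}

The range always contains $j=\lfloor N/2\rfloor$. Since $N=3L^2+O(L)$, we deduce the residual entropy at fixed magnetization $m=1-2j/N$.

\begin{cor*}
If $L\to\infty$ and $1-2j/N\to m$ with $|m|<2/3$, then
\begin{align*}
\tfrac1N\log\dim W_j(P)-\tfrac1N\log T(P)\lr 0.
\end{align*}
\end{cor*}

Baxter's Bethe ansatz solution of the three-coloring model \cite{Baxter} gives this entropy per site the value $\frac13\log\big(3\,\Gamma(1/3)^3/4\pi^2\big)\approx0.1264$. None of our proofs depends on that evaluation.

\medskip

The theorem follows from a geometric description of the whole ground space, which uses neither planarity nor periodicity. The product ground states form a subscheme $C_P\subset(\bP^1)^N$ of dimension at most one, cut out by two equations for each triangle. In Theorem~\ref{comparison thm} we prove that
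\begin{align} \label{intro comparison}
\bigoplus_jW_j(P)^\vee\ \cong\ H^0\big(C_P,\oO(1,\dots,1)\big)
\end{align}
for every connected lattice of corner-sharing triangles containing two separated pieces with sufficiently many cycles (cf. Definition~\ref{seed def}). The difficulty is that $C_P$ is an excess intersection, possibly with embedded points, while only degree one in each variable is available. We add the triangles one at a time and control the resulting syzygy sheaves through the $\bC^\ast$-action on $C_P$. The positivity needed for their cohomology to vanish is supplied by the cycles of the lattice.

Several of the ingredients have precedents. Product solutions of local quantum constraints are treated as subvarieties of $(\bP^1)^N$ in the work on quantum satisfiability of Laumann et al. \cite{LLMSS} and Aldi et al. \cite{ABGS}. An algebraic framework for ground spaces spanned by \emph{uniform} product states appears in \cite{Ferro}. Encoding colorings by roots of unity and polynomial equations goes back to Bayer \cite{Bayer}, and our degree estimates are of the kind familiar from Castelnuovo--Mumford regularity in dimension one (see \cite{Eisenbud}).

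Finally, we comment on the scope of the results. The suggestion of \cite{CKKCF} about open lattices is false without further hypotheses: it fails at $S^z=0$ for the star with twelve sites, and at high magnetization for some lattices satisfying \eqref{intro comparison}. For large kagome lattices and $|m|\geq2/3$, we identify the dual of the ground space with a graded piece of an explicit ring, but we do not compute its dimension. Thus we do not decide completeness in those sectors for large simply connected patches, nor the degeneracy summed over all sectors.

\subsection*{Layout of the paper} In \S\ref{background section} we recall the model and express its ground space through polynomials. \S\ref{curve section} introduces the curve $C_P$ and bounds its regularity. The isomorphism \eqref{intro comparison} is proved in \S\ref{comparison section}. In \S\ref{completeness section} we derive the completeness theorems, first in general and then for the kagome lattice. \S\ref{examples section} contains the counterexamples.

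\subsection*{Notation and conventions}
We work over $\bC$, and $\mu_3$ is the group of cube roots of unity.

For a finite set $\Lambda$ and $d\in\bZ^\Lambda$, we write $|d|=\sum_i d_i$. The indicator vector of $\tau\subseteq\Lambda$ is $\one_\tau$, and we abbreviate $\one=\one_\Lambda$ and $e_i=\one_{\{i\}}$. The line bundle of multidegree $d$ on $(\bP^1)^\Lambda$ and its restrictions are denoted by $\oO(d)$.

For a graded module $F$, we set $F(-k)_j=F_{j-k}$.

\section{Background on the XXZ0 Model} \label{background section}

This section fixes our terminology for lattices and recalls the construction of \cite{CKKCF}.

\subsection{Lattices of corner-sharing triangles}

\begin{defi}
A \emph{lattice} $P$ is a finite set $\Lambda$ of \emph{sites} with a collection of three-element subsets, called \emph{triangles}, such that every site lies in one or two triangles and distinct triangles share at most one site. A single site with no triangles is also regarded as a lattice.

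A \emph{sublattice} is a single site or the union of some of the triangles. A lattice is \emph{connected} if any two triangles are joined by a chain of triangles in which consecutive ones meet.
\end{defi}

Connected lattices can be built up one triangle at a time.

\begin{defi}
An \emph{ordering} of $P$ with root $o\in\Lambda$ is a sequence of sublattices, starting with $\{o\}$ and ending with $P$, each obtained from the previous one by adding a triangle that meets it. A step has \emph{type I, II or III} if the added triangle contains one, two or three old sites respectively. We write $\sigma$ for the number of steps of type I.
\end{defi}

If $P$ is connected, any ordering of a sublattice extends to an ordering of $P$. The number of sites is
\begin{align} \label{site count}
N=1+2\sigma+\#\{\text{steps of type II}\}.
\end{align}

\begin{defi} \label{seed def}
A \emph{seed} is a lattice that has an ordering with at least five steps of type II and none of type III. A connected lattice $P$ is \emph{admissible} if it has two sublattices which are seeds, such that no triangle of $P$ meets both.
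\end{defi}

For example, the triangles surrounding five consecutive hexagons in a row of the kagome lattice form a seed.

\subsection{Ground states and three-colorings} \label{ground states subsection}
The Hilbert space $(\bC^2)^{\otimes\Lambda}$ has an orthonormal basis $|S\rangle$, where $S\subseteq\Lambda$ is the set of reversed spins. The sum in \eqref{hamiltonian} runs over pairs of sites in a common triangle. Diagonalizing a single triangle gives \cite[Eq.~(4)]{CKKCF}
\begin{align*}
H=\sum_\Delta\Big(\tfrac32\,\Pi_\Delta-\tfrac38\Big),
\end{align*}
where $\Pi_\Delta$ acts on the three spins of $\Delta$ as the orthogonal projector onto the span of
\begin{align*}
|{\downarrow\uparrow\uparrow}\rangle+|{\uparrow\downarrow\uparrow}\rangle+|{\uparrow\uparrow\downarrow}\rangle\quad\text{and}\quad
|{\downarrow\downarrow\uparrow}\rangle+|{\downarrow\uparrow\downarrow}\rangle+|{\uparrow\downarrow\downarrow}\rangle.
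\end{align*}
We let $W_j(P)$ be the common kernel of the $\Pi_\Delta$ in the sector $|S|=j$. Whenever it is non-zero, it is the ground space of that sector.

A \emph{three-coloring} is a map $\gamma\colon\Lambda\to\mu_3$ which is bijective on each triangle. For $0\leq j\leq N$, the associated \emph{three-coloring state} is
\begin{align} \label{coloring state}
|\gamma,j\rangle=\sum_{|S|=j}\Big(\prod_{i\in S}\gamma(i)\Big)|S\rangle\ \in W_j(P).
\end{align}
Multiplying $\gamma$ by an element of $\mu_3$ only rescales this state. We therefore fix a site $o$ and call $\gamma$ \emph{normalized} if $\gamma(o)=1$. There are $T(P)/3$ normalized colorings.

\subsection{The dual of the ground space}
Let $R=\bC[u_i,v_i\mid i\in\Lambda]$, with $u_i$ and $v_i$ of multidegree $e_i$. We also give $u_i$ \emph{weight} $0$ and $v_i$ weight $1$. For a triangle $\Delta=\{a,b,c\}$, put
\begin{align*}
f_\Delta&=v_au_bu_c+u_av_bu_c+u_au_bv_c,\\
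g_\Delta&=v_av_bu_c+v_au_bv_c+u_av_bv_c.
\end{align*}
Let $I$ be the ideal generated by all $f_\Delta,g_\Delta$, and let $M(P,d)$ be the part of $R/I$ of multidegree $d$. It is graded by weight.

We identify the monomials $\prod_{i\in S}v_i\prod_{i\notin S}u_i$ with the basis dual to the $|S\rangle$. A vector lies in $\ker\Pi_\Delta$ exactly when it is annihilated by all multiples of $f_\Delta$ and $g_\Delta$ of multidegree $\one$. Hence
\begin{align} \label{duality}
W_j(P)^\vee=M(P,\one)_j.
\end{align}
Under this identification, pairing with $|\gamma,j\rangle$ is evaluation at $u_i=1$, $v_i=\gamma(i)$.

\section{The Curve of Product Ground States} \label{curve section}

From now on, all lattices are connected. Let $C_P\subset(\bP^1)^\Lambda$ be the subscheme defined by $I$, and let
\begin{align*}
\rho_{P,d}\colon M(P,d)\lr H^0(C_P,\oO(d))
\end{align*}
be the restriction map. The weights define a $\bC^\ast$-action on $C_P$ and on $\oO(d)$, for which $\rho_{P,d}$ is equivariant. The involution $\iota$ exchanging $u_i$ and $v_i$ for all $i$ exchanges $f_\Delta$ and $g_\Delta$, so it preserves $C_P$.

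\subsection{Affine charts}
Let $U_0$ and $U_\infty$ be the open subschemes of $C_P$ on which all the $u_i$, respectively all the $v_i$, are non-zero. They are affine and exchanged by $\iota$. With $x_i=v_i/u_i$, we have $U_0=\Spec A$ for the graded ring
\begin{align} \label{ring A}
A=A(P)=\bC[x_i\mid i\in\Lambda]\big/\big(x_a+x_b+x_c,\ x_ax_b+x_ax_c+x_bx_c\big),
\end{align}
where $\{a,b,c\}$ runs over the triangles.

\begin{lem} \label{charts lemma}\text{ }
\begin{enumerate}
\item $C_P=U_0\cup U_\infty$. For any site $o$, we have $U_0=\{u_o\neq0\}$ and $U_\infty=\{v_o\neq0\}$ in $C_P$.
\item The element $\theta=x_i^3\in A$ does not depend on $i$. The projection of $C_P$ to any factor $\bP^1$ is finite, and $U_0\cap U_\infty=\Spec A[\theta^{-1}]$.
\item For every $j$, evaluation at the normalized colorings is an isomorphism $A[\theta^{-1}]_j\cong\bC^{T(P)/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
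For a triangle $\Delta=\{a,b,c\}$ and an indeterminate $X$, we have
\begin{align} \label{cubic}
\prod_{i\in\Delta}(u_iX-v_i)\equiv u_au_bu_cX^3-v_av_bv_c \pmod I.
\end{align}
Consider a point of $C_P$. If $u_a=0$, the product is constant in $X$, so $u_b=u_c=0$. By connectedness, either all the $u_i$ vanish or none does. Applying $\iota$ gives the same for the $v_i$, and (1) follows.

In $A$, substituting $X=x_i$ into \eqref{cubic} gives $x_i^3=x_ax_bx_c$ for $i\in\Delta$. Together with (1) and connectedness, this implies (2).

We have $A[\theta^{-1}]=B[x_o^{\pm1}]$, where $B$ is the part of degree zero. The algebra $B$ is generated by the elements $x_i/x_o$, whose cubes equal $1$. It is therefore a product of copies of $\bC$. Its points are the normalized colorings, since three elements of $\mu_3$ satisfy the equations in \eqref{ring A} exactly when they are distinct. This proves (3).
\end{proof}

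\subsection{Regularity bounds}
The following two numbers measure the degrees in which a module differs from its localization.

\begin{defi}
Let $F$ be a finitely generated graded $\bC[\theta]$-module. We write $s(F)$, respectively $t(F)$, for the infimum of the integers $n$ such that $F\to F[\theta^{-1}]$ is surjective, respectively injective, in all degrees $\geq n$.
\end{defi}

\begin{lem} \label{chase lemma}
If $0\to K\to F_1\xrightarrow{\varphi}F_0\to G\to0$ is exact, then
\begin{align*}
s(G)\leq s(F_0),\qquad \max\{t(G),s(K)\}\leq\max\{t(F_0),s(F_1)\}.
\end{align*}
\end{lem}

\begin{proof}
The first inequality is clear. Let $j\geq\max\{t(F_0),s(F_1)\}$.

Suppose that $h\in(F_0)_j$ maps to zero in $G[\theta^{-1}]$. As $j\geq s(F_1)$, there is $h'\in(F_1)_j$ such that $h-\varphi(h')$ vanishes after localization. As $j\geq t(F_0)$, we get $h=\varphi(h')$. This bounds $t(G)$.

Similarly, an element of $K[\theta^{-1}]_j$ comes from some $h'\in(F_1)_j$. Then $\varphi(h')$ vanishes after localization and so is zero. This bounds $s(K)$.
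\end{proof}

Suppose that $P'$ is obtained from $P$ by adding a triangle with coordinates $x,y,z$, the old ones listed first. Put $\delta(x,y)=x^2+xy+y^2$. Eliminating $z$ when it is new, we find that $A'=A(P')$ is given by
\begin{align} \label{three types}
A'=\begin{cases}
A[y]/(\delta(x,y))=A\oplus Ay&\text{in type I},\\
A/(\delta(x,y))&\text{in type II},\\
A/(x+y+z,\ xy+xz+yz)&\text{in type III}.
\end{cases}
\end{align}

\begin{prop} \label{regularity prop}
For any ordering of $P$, we have $s(A)\leq\sigma$ and $t(A)\leq\sigma+2$.
\end{prop}

\begin{proof}
The bounds hold for $\bC[x_o]$ with $\sigma=0$. By \eqref{three types}, a step of type I raises $s$ and $t$ by at most one. In types II and III, $A'$ is the cokernel of a map to $A$ from $A(-2)$ or $A(-1)\oplus A(-2)$, so the bounds are preserved by Lemma~\ref{chase lemma}.
\end{proof}

For the kagome lattice we will need a refinement. Call three consecutive steps of types I, I, II an \emph{ear} if the first two triangles are attached at sites present before the three steps, and the third contains one new site from each of them.

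\begin{prop} \label{ear prop}
Suppose that an ordering of $P$ is divided into ears and single steps. Let $r$ be the number of ears plus the number of single steps of type I. Then $s(A)\leq r$ and $t(A)\leq r+3$.
\end{prop}

\begin{proof}
Single steps are treated as before. Assume that the bounds hold for $A$ and add an ear at sites with coordinates $x,x'$. The new ring is $A'=D/(\varepsilon)$, where
\begin{align*}
D=A[y,y']/(\delta(x,y),\delta(x',y')),\qquad\varepsilon=\delta(y,y').
\end{align*}
The $A$-module $D$ has basis $1,y,y',yy'$. Since $\varepsilon=yy'-xy-x'y'-x^2-x'^2$ in $D$, the elements $1,y,y',\varepsilon$ also form a basis. The ideal $(\varepsilon)$ is generated over $A$ by $\varepsilon,\varepsilon y,\varepsilon y',\varepsilon yy'$. We obtain a presentation
\begin{align*}
A(-3)^{\oplus2}\oplus A(-4)\lr A\oplus A(-1)^{\oplus2}\lr A'\lr0.
\end{align*}
Lemma~\ref{chase lemma} gives $s(A')\leq r+1$ and $t(A')\leq r+4$, as required.
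\end{proof}

\subsection{Cohomology of equivariant sheaves}
Since $C_P$ is covered by two affine open sets, the functor $H^1(C_P,-)$ is right exact on coherent sheaves. The bounds above translate into vanishing statements as follows.

\begin{lem} \label{cech lemma}
Let $\fF$ be a $\bC^\ast$-equivariant coherent sheaf on $C_P$. Suppose that $\iota$ lifts to $\fF$ and carries weight $j$ to weight $n-j$. Let $F=\Gamma(U_0,\fF)$.
\begin{enumerate}
\item If $n\geq2s(F)-1$, then $H^1(C_P,\fF)=0$.
\item If $n-j\geq\max\{s(F),t(F)\}$, then $H^0(C_P,\fF)_j\to F_j$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $H^0$ and $H^1$ in weight $j$ are the kernel and cokernel of
\begin{align*}
\Gamma(U_0,\fF)_j\oplus\Gamma(U_\infty,\fF)_j\lr\Gamma(U_0\cap U_\infty,\fF)_j.
\end{align*}
The first component is $F_j\to F[\theta^{-1}]_j$, and $\iota$ identifies the second with $F_{n-j}\to F[\theta^{-1}]_{n-j}$. In (1), every $j$ satisfies $j\geq s(F)$ or $n-j\geq s(F)$, so one component is surjective. In (2), the second component is bijective.
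\end{proof}

The lemma applies to $\oO(d)$ with $F=A$ and $n=|d|$. Given an ordering of $P$, define the \emph{margin} of $d\in\bZ^\Lambda$ by
\begin{align*}
w(P,d)=|d|-2\sigma.
\end{align*}
Proposition~\ref{regularity prop} then yields
\begin{align} \label{vanishing}
H^1(C_P,\oO(d))=0\quad\text{whenever }w(P,d)\geq-1.
\end{align}
By \eqref{site count}, a lattice that contains a seed has an ordering with $w(P,\one)\geq6$.

\section{The Comparison Theorem} \label{comparison section}

The goal of this section is the following result.

\begin{thm} \label{comparison thm}
For every admissible lattice $P$, the map
$$\rho_{P,\one}\colon M(P,\one)\lr H^0(C_P,\oO(\one))$$
is an isomorphism.
\end{thm}

The inductive step of the proof needs margin at least three, which a single site with $d=\one$ does not have. We therefore first run the induction with an artificially large degree at the root. We then remove this degree by gluing two lattices, each of which provides the margin for the other.

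\subsection{Adding a triangle}
Let $P$ be a lattice with an ordering and let $P'=P\cup\Delta$. Write $\tau\neq\emptyset$ and $\nu$ for the sets of old and new sites of $\Delta$. For $d\in\bZ^\Lambda$, let $d'$ be its extension by $1$ on $\nu$.

\begin{prop} \label{step prop}
Suppose that $\rho_{P,d}$ is surjective and put $w=w(P,d)$.
\begin{enumerate}
\item If $w\geq|\tau|-1$, then $\rho_{P',d'}$ is surjective.
\item If $w\geq3$ and $i\in\nu$, then $\rho_{P',d'-e_i}$ is surjective.
\item If $w\geq3$, $\rho_{P,d}$ is bijective and $\rho_{P,d-\one_\tau}$ is surjective, then $\rho_{P',d'}$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\colon C_{P'}\to C_P$ be the projection. By Lemma~\ref{charts lemma}, it is finite and the two charts of $C_{P'}$ are the preimages of those of $C_P$. Let $V$ be the space of forms of multidegree $\one_\nu$ in the new variables. We claim that
\begin{align} \label{sheaf presentation}
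\oO(d-\one_\tau)^{\oplus2}\xrightarrow{\ \varphi=(f_\Delta,g_\Delta)\ }\oO(d)\otimes V\lr p_\ast\oO(d')\lr0
\end{align}
is exact on $C_P$. We shift the weights of the two summands on the left by $1$ and $2$, so that $\varphi$ is equivariant. Then $\iota$ acts on \eqref{sheaf presentation}, exchanging these summands and carrying weight $j$ to $|d'|-j$.

It thus suffices to check exactness on $U_0$, where $f_\Delta$ and $g_\Delta$ become $f=x+y+z$ and $g=xy+xz+yz$. We compute $K=\Gamma(U_0,\ker\varphi)$ at the same time.
\begin{itemize}
\item In type I, the middle term has $A$-basis $1,y,f,g$. The cokernel is $A\oplus Ay$ and $K=0$.
\item In type II, it has basis $1,f$, and $g=(x+y)f-\delta(x,y)$. The cokernel is $A/(\delta(x,y))$ and $K\cong\ker(\delta(x,y)\colon A(-2)\to A)$.
\item In type III, the cokernel is $A/(f,g)$ and $K$ is the kernel of a map $A(-1)\oplus A(-2)\to A$.
\end{itemize}
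Comparing with \eqref{three types} proves the claim. Moreover, Lemma~\ref{chase lemma} and Proposition~\ref{regularity prop} give $s(K)\leq\sigma+2$ in all cases, where $\sigma$ refers to $P$.

If $w\geq|\tau|-1$, then $H^1(\oO(d-\one_\tau))=0$ by \eqref{vanishing}, and hence $H^1(\im\varphi)=0$. So $H^0(\oO(d))\otimes V\to H^0(C_{P'},\oO(d'))$ is surjective, which proves (1).

If $w\geq3$, then in addition $|d'|\geq2\sigma+3$, and Lemma~\ref{cech lemma}(1) gives $H^1(\ker\varphi)=0$. The bottom row of the commutative diagram
\begin{align*}
\xymatrix@C=1.3pc{
M(P,d-\one_\tau)^{\oplus2}\ar[r]\ar[d]&M(P,d)\otimes V\ar[r]\ar[d]&M(P',d')\ar[r]\ar[d]&0\\
H^0(\oO(d-\one_\tau))^{\oplus2}\ar[r]&H^0(\oO(d))\otimes V\ar[r]&H^0(C_{P'},\oO(d'))\ar[r]&0
}
\end{align*}
is therefore exact. The top row is exact by the definition of $M$. Under the assumptions of (3), the left vertical map is surjective and the middle one is bijective, so the right one is bijective.

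It remains to prove (2). In type I, let $b$ be the new site other than $i$. By \eqref{three types} and the symmetry $\iota$, the map $\oO(d)\otimes\langle u_b,v_b\rangle\to p_\ast\oO(d'-e_i)$ is an isomorphism, and (2) follows. In type II, we obtain in the same way an exact sequence
\begin{align*}
\oO(d-2\cdot\one_\tau)\lr\oO(d)\lr p_\ast\oO(d'-e_i)\lr0,
\end{align*}
whose first map is the homogenization of $\delta$. Its first term has margin $w-4\geq-1$, so we conclude as in (1).
\end{proof}

\begin{cor} \label{surjectivity cor}
Let $Q\subseteq P$ be a sublattice with an ordering. Let $Z$ be a set of sites outside $Q$, no two of which lie in a common triangle of $P$. Suppose that $d$ equals $0$ on $Z$ and $1$ on the other sites outside $Q$.

If $\rho_{Q,d|_Q}$ is surjective and $w(Q,d|_Q)\geq3+|Z|$, then $\rho_{P,d}$ is surjective.
\end{cor}

\begin{proof}
Extend the ordering to $P$. Each step introduces at most one site of $Z$. The margin decreases only at steps of type I that introduce such a site, and then by one. So it is always at least three, and Proposition~\ref{step prop}(1) or (2) applies at every step.
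\end{proof}

\begin{cor} \label{seed cor}
Suppose that $P$ contains a seed $Q$. Let $Z$ be a set of at most three sites outside $Q$, no two of which lie in a common triangle of $P$. Then $\rho_{P,\one-\one_Z}$ is surjective.
\end{cor}

\begin{proof}
Along the ordering of $Q$ in Definition~\ref{seed def}, the margin of $\one$ is at least one and $|\tau|\leq2$. Hence $\rho_{Q,\one}$ is surjective by Proposition~\ref{step prop}(1). Since $w(Q,\one)\geq6$, Corollary~\ref{surjectivity cor} applies.
\end{proof}

\subsection{Large degree at one site}
With enough degree at the root, the comparison holds for every lattice.

\begin{prop} \label{twisted prop}
For any site $o$ of $P$ and any $n\geq6$, the map $\rho_{P,d}$ is bijective for $d=\one+(n-1)e_o$.
\end{prop}

\begin{proof}
We argue by induction along an ordering with root $o$. The case of a single site is clear, and the margin is at least $n$ throughout. By Proposition~\ref{step prop}(3), it is enough to show at each step that $\rho_{P,d-\one_\tau}$ is surjective, where $P$ is the lattice before the step.

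No triangle of $P$ contains two sites of $\tau$, as it would share them with the added triangle. We apply Corollary~\ref{surjectivity cor} to $d-\one_\tau$ with $Q=\{o\}$ and $Z=\tau\setminus\{o\}$. The margin on $Q$ is $n$ if $o\notin\tau$ and $n-1$ if $o\in\tau$. In both cases it is at least $3+|Z|$.
\end{proof}

We now reformulate this on the line $\bP^1$ corresponding to $o$. Let $V_P$ be the space of forms of multidegree $\one-e_o$. Define a map of vector bundles on $\bP^1$
\begin{align*}
\psi_P\colon\rR_P\lr V_P\otimes\oO
\end{align*}
as follows. The bundle $\rR_P$ has one summand for each triangle $\Delta$, each $h\in\{f_\Delta,g_\Delta\}$ and each monomial $\mu$ of multidegree $\one_{\Lambda\setminus(\Delta\cup\{o\})}$. This summand is $\oO(-1)$ if $o\in\Delta$ and $\oO$ otherwise, and it is mapped by $h\mu$. By construction, for $n\geq1$,
\begin{align} \label{M as cokernel}
\coker H^0(\psi_P(n))=M(P,\one+(n-1)e_o).
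\end{align}
Put $\zZ_P=\ker\psi_P$ and $\eE_P=\pi_\ast\oO(\one-e_o)$, where $\pi\colon C_P\to\bP^1$ is the projection.

\begin{lem} \label{syzygy lemma}
We have $\coker\psi_P\cong\eE_P$ and, for $n\geq1$,
\begin{align*}
\ker\rho_{P,\one+(n-1)e_o}\cong H^1(\bP^1,\zZ_P(n)).
\end{align*}
Moreover, $\zZ_P$ is a direct sum of line bundles of degree at least $-7$.
\end{lem}

\begin{proof}
By \eqref{M as cokernel} and Proposition~\ref{twisted prop}, the natural map $\coker\psi_P\to\eE_P$ is bijective on global sections after every sufficiently large twist. So it is an isomorphism.

It follows that the kernel in question is the cokernel of
$$H^0(\rR_P(n))\lr H^0((\im\psi_P)(n)).$$
This equals $H^1(\zZ_P(n))$, because $H^1(\rR_P(n))=0$. Finally, $\zZ_P$ is torsion free on $\bP^1$, hence a sum of line bundles, and $H^1(\zZ_P(6))=0$ by Proposition~\ref{twisted prop}.
\end{proof}

\subsection{Gluing at a site}
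The bound in Lemma~\ref{syzygy lemma} does not depend on the lattice. This is what allows us to dispense with the twist.

\begin{prop} \label{gluing prop}
Suppose that $P$ is the union of two sublattices $P_1,P_2$ which have exactly one site $o$ in common and each contain a seed. Then $\rho_{P,\one}$ is bijective.
\end{prop}

\begin{proof}
Surjectivity is Corollary~\ref{seed cor}. By Lemma~\ref{syzygy lemma}, we need to show that $H^1(\zZ_P(1))=0$.

We use subscripts $1,2$ for the objects attached to $P_1,P_2$. The tensor product of the two-term complexes $\psi_1$ and $\psi_2$ is
\begin{align*}
\rR_1\otimes\rR_2\lr(\rR_1\otimes V_2)\oplus(V_1\otimes\rR_2)\xrightarrow{\ \psi_P\ }V_1\otimes V_2\otimes\oO.
\end{align*}
Let $\hH$ be its middle homology sheaf. The summands of $(\rR_1\otimes\rR_2)(1)$ have degree at least $-1$. Since $H^1$ is right exact on $\bP^1$, it suffices to prove that $H^1(\hH(1))=0$.

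The K\"unneth map
\begin{align*}
(\zZ_1\otimes\eE_2)\oplus(\eE_1\otimes\zZ_2)\lr\hH
\end{align*}
is an isomorphism at the generic point, so its cokernel has finite support. By Lemma~\ref{syzygy lemma}, the twist of its source by $\oO(1)$ is a sum of sheaves $\eE_k(n)$ with $k\in\{1,2\}$ and $n\geq-6$. Choose an ordering of $P_k$ with $w(P_k,\one)\geq6$. Then $\one+(n-1)e_o$ has margin at least $-1$, and \eqref{vanishing} gives
\begin{align*}
H^1(\bP^1,\eE_k(n))=H^1\big(C_{P_k},\oO(\one+(n-1)e_o)\big)=0.
\end{align*}
Therefore $H^1(\hH(1))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison thm}]
Let $Q_1,Q_2$ be seeds as in Definition~\ref{seed def}. Choose a shortest chain of triangles $\Delta_1,\dots,\Delta_\ell$ such that $\Delta_1$ meets $Q_1$ and $\Delta_\ell$ meets $Q_2$. Then $\ell\geq2$. By minimality, the sublattices
\begin{align*}
P_1=Q_1\cup\Delta_1,\qquad P_2=Q_2\cup\Delta_2\cup\dots\cup\Delta_\ell
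\end{align*}
share only the site $\Delta_1\cap\Delta_2$. So $\rho_{P_1\cup P_2,\one}$ is bijective by Proposition~\ref{gluing prop}.

Extend the ordering of $Q_1$ first to $P_1\cup P_2$ and then to $P$. From $Q_1$ on, the margin of $\one$ is at least six. Consider a step adding a triangle $\Delta$ to a lattice $\widetilde P\supseteq P_1\cup P_2$, with set of old sites $\tau$. The triangle $\Delta$ is disjoint from one of the two seeds, and no triangle of $\widetilde P$ contains two sites of $\tau$. Hence $\rho_{\widetilde P,\one-\one_\tau}$ is surjective by Corollary~\ref{seed cor}. By Proposition~\ref{step prop}(3), bijectivity is preserved at this step, and the theorem follows.
\end{proof}

\section{Completeness of Three-Coloring States} \label{completeness section}

We now return to the spin model. We begin with arbitrary admissible lattices and then sharpen the range of sectors for the kagome lattice.

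\subsection{The general case}
Put $\kappa(P)=\max\{s(A),t(A)\}$, where $A=A(P)$ is the ring \eqref{ring A}.

\begin{thm} \label{general thm}
Let $P$ be an admissible lattice with $N$ sites. Then $\kappa(P)\leq N/2-1$, and the following hold for $0\leq j\leq N$.
\begin{enumerate}
\item If $j\leq N-\kappa(P)$, then $W_j(P)^\vee\cong A_j$.
\item If $\kappa(P)\leq j\leq N-\kappa(P)$, then the states $|\gamma,j\rangle$, with $\gamma$ normalized, form a basis of $W_j(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
There is an ordering with $N-2\sigma\geq6$, so $\kappa(P)\leq\sigma+2\leq N/2-1$ by Proposition~\ref{regularity prop}. Consider the maps
\begin{align*}
W_j(P)^\vee=M(P,\one)_j\lr H^0(C_P,\oO(\one))_j\lr A_j\lr A[\theta^{-1}]_j\cong\bC^{T(P)/3},
\end{align*}
where we used \eqref{duality} and Lemma~\ref{charts lemma}(3). The first arrow is bijective by Theorem~\ref{comparison thm}. The second is bijective for $N-j\geq\kappa(P)$ by Lemma~\ref{cech lemma}(2), which proves (1). The third is bijective for $j\geq\kappa(P)$.

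The composition is evaluation at the normalized colorings. It is thus the transpose of the map $\bC^{T(P)/3}\to W_j(P)$ given by the states $|\gamma,j\rangle$, and (2) follows.
\end{proof}

Reversing all spins identifies $W_j(P)$ with $W_{N-j}(P)$, so part (1) describes every sector. We record two consequences.

\begin{cor} \label{reduced cor}
Let $P$ be admissible.
\begin{enumerate}
\item $W_{\lfloor N/2\rfloor}(P)\neq0$ if and only if $P$ has a three-coloring.
\item The three-coloring states span $W_j(P)$ for all $j$ if and only if $A\to A[\theta^{-1}]$ is injective.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a special case of Theorem~\ref{general thm}(2). For $j\leq N/2$, the proof of that theorem shows that the coloring states span $W_j(P)$ exactly when $A_j\to A[\theta^{-1}]_j$ is injective. In higher degrees, this map is injective because $t(A)<N/2$. Spin reversal takes $|\gamma,j\rangle$ to a multiple of $|\gamma^{-1},N-j\rangle$, so (2) follows.
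\end{proof}

\subsection{An application to the kagome lattice} \label{kagome subsection}
The $L\times L$ kagome lattice has triangles $\Delta_{k,i}$ and $\nabla_{k,i}$ for $1\leq k,i\leq L$. The triangle $\Delta_{k,i}$ shares one site with each of
\begin{align*}
\nabla_{k,i},\qquad\nabla_{k,i+1},\qquad\nabla_{k+1,i},
\end{align*}
and no other triangles meet. In the periodic lattice, indices are read modulo $L$ and $N=3L^2$. In the open lattice, incidences involving the index $L+1$ are omitted and $N=3L^2+2L$. The triangles with first index $k$ form the $k$-th \emph{row}.

\begin{prop} \label{kagome prop}
For $L\geq6$, the open and the periodic $L\times L$ kagome lattice are admissible and satisfy $\kappa(P)\leq\frac12L(L+9)$.
\end{prop}

\begin{proof}
For $k\in\{1,4\}$, let $Q_k$ be the sublattice ordered as follows:
\begin{gather*}
\Delta_{k,1},\nabla_{k,2},\Delta_{k,2},\dots,\nabla_{k,6},\Delta_{k,6},\\
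\nabla_{k+1,1},\dots,\nabla_{k+1,6},\qquad\Delta_{k+1,1},\dots,\Delta_{k+1,5}.
\end{gather*}
The first seventeen steps have type I and the last five have type II, so $Q_k$ is a seed. A triangle meeting $Q_1$ lies in row $1$ or $2$, or is of the form $\nabla_{3,i}$ or $\Delta_{L,i}$. A triangle meeting $Q_4$ lies in row $4$ or $5$, or is of the form $\Delta_{3,i}$ or $\nabla_{6,i}$. Hence $P$ is admissible.

To bound $\kappa(P)$, we order $P$ row by row and apply Proposition~\ref{ear prop}. The first and last rows are added in single steps and contribute at most $2L$ each to $r$. A row $k$ with $1<k<L$ is added in three stages:
\begin{enumerate}
\item the ears $(\nabla_{k,2i-1},\nabla_{k,2i},\Delta_{k,2i-1})$ for $1\leq i\leq\lfloor L/2\rfloor$;
\item if $L$ is odd, the triangle $\nabla_{k,L}$, which is a step of type I;
\item the remaining triangles $\Delta_{k,i}$, all of which are steps of type II except possibly $\Delta_{k,L}$.
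\end{enumerate}
Such a row contributes at most $\lceil L/2\rceil+1\leq(L+3)/2$. Therefore
\begin{align*}
\kappa(P)\leq r+3\leq4L+\tfrac12(L-2)(L+3)+3=\tfrac12L(L+9),
\end{align*}
as claimed.
\end{proof}

The theorem of the introduction follows from Theorem~\ref{general thm} and Proposition~\ref{kagome prop}. Its corollary follows because $\frac12L(L+9)/N\to1/6$.

\section{Ground States beyond Three-Colorings} \label{examples section}

We close by showing that neither the hypothesis on the lattice nor the restriction on the sector can simply be dropped from Theorem~\ref{general thm}(2). The first example is a simply connected open cluster of the kagome lattice.

\begin{prop}
Let $P$ be the star formed by the six triangles around a hexagon of the kagome lattice. Then $W_6(P)$ is not spanned by three-coloring states.
\end{prop}

\begin{proof}
Write the triangles as $\Delta_i=\{a_i,a_{i+1},b_i\}$ with $i\in\bZ/6$. Let $\Psi$ be the product of the singlet states on the pairs $\{a_i,b_i\}$. Every triangle contains one of these pairs, and the image of $\Pi_{\Delta_i}$ is symmetric in the three spins of $\Delta_i$. So $\Psi\in W_6(P)$.

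The product of the colors on a triangle is $1$. Comparing the odd and the even triangles, we see that every coloring satisfies
$$\gamma(b_1)\gamma(b_3)\gamma(b_5)=\gamma(b_2)\gamma(b_4)\gamma(b_6).$$
By \eqref{coloring state}, every combination of coloring states therefore has equal coefficients on
\begin{align*}
S=\{a_2,a_4,a_6,b_1,b_3,b_5\}\quad\text{and}\quad S'=\{a_2,a_4,a_6,b_2,b_4,b_6\}.
\end{align*}
The coefficient of $\Psi$ is non-zero on $S$ and zero on $S'$.
\end{proof}

\begin{prop}
There are arbitrarily large three-colorable admissible lattices for which some $W_j(P)$ is not spanned by three-coloring states.
\end{prop}

\begin{proof}
Let $P_1$ have nine sites arranged in a $3\times3$ array, with the three columns and the first two rows as triangles. It has $12$ colorings, so $A(P_1)[\theta^{-1}]_2$ has dimension $4$. On the other hand, $A(P_1)$ is the quotient of a polynomial ring in $9-5=4$ variables by five quadrics, so $\dim A(P_1)_2\geq5$. Thus $A(P_1)$ has non-zero $\theta$-torsion.

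Let $P_2$ be an open $L\times L$ kagome lattice with $L\geq6$. Form $P$ by identifying a site $o$ in the third row of $P_1$ with a site of $P_2$ that lies in only one triangle. Then $P$ is three-colorable and admissible, and
$$A(P)=A(P_1)\otimes_{\bC[x_o]}A(P_2).$$
The finitely generated $\bC[x_o]$-module $A(P_2)$ has rank $T(P_2)/3>0$, so it has a non-zero free direct summand. Hence $A(P)$ has non-zero $\theta$-torsion, and we conclude by Corollary~\ref{reduced cor}(2).
\end{proof}

\end{document}
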